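\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\newcommand{\str}{\mathrm{str}}
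\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The integral Abel--Jacobi image]{The integral Abel--Jacobi image\\for motives of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that algebraic cycles on the motive of a $p$-ordinary newform of even weight $k\geq4$ satisfy a local condition at $p$ that can be strictly stronger than that of Bloch and Kato. For a class of forms where the two conditions differ, we determine the image of the integral $p$-adic Abel--Jacobi map over ring class $p$-extensions. It is generated by a Heegner cycle and has an explicit non-zero cokernel. For Ramanujan's $\Delta$ over $\Q(\sqrt{-11})$, the image is exactly $11$ times the $11$-adic Selmer group. For every $p\geq5$, the cokernel over $\Q$ is unbounded among newforms of a suitable fixed level. Thus the integral form of the conjecture of Beilinson, Bloch and Kato fails for modular motives.
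\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq1$, let $k=2r\geq4$ and let $f=\sum a_mq^m$ be a newform of weight $k$ on $\Gamma_0(N)$. Fix a prime number $p\geq5$ not dividing $N$ and a prime $\p\,|\,p$ of the Hecke field of $f$. Write $\cO$ for the completed ring of integers at $\p$, with uniformizer $\varpi$ and residue field $\F$. The integral cohomology of the Kuga--Sato variety $W$ of weight $k$ determines a lattice $T$ in the self-dual twist $V$ of the $\p$-adic representation of $f$. For every number field $E$ there is an Abel--Jacobi map
\[ \AJ_E:\CH^r(W/E)_0\otimes\cO\longrightarrow H^1_f(E,T) \]
with values in the Bloch--Kato Selmer group, and we denote its image by $\Lambda(E)$. The conjectures of Beilinson--Bloch and Bloch--Kato (see \cite{BK}, \cite{Jan}) predict that $\Lambda(E)$ has finite index in $H^1_f(E,T)$, and that its rank is the order of vanishing of $L(f\otimes E,s)$ at $s=r$.

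The subject of this article is the lattice $\Lambda(E)$ itself.

This lattice is where Longo and Vigni formulate their refined Beilinson--Bloch conjecture (\cite{LV}), which concerns congruences among Heegner cycles. In weight $2$, Kummer theory shows that the Mordell--Weil group is saturated in the Selmer group, so that such congruences can be tested in Galois cohomology. The corresponding statement in higher weight is the injectivity of
\begin{equation} \label{kummer-eq}
\Lambda(E)/p^m\Lambda(E)\longrightarrow H^1(E,T/p^mT).
\end{equation}
It is asserted in \cite[Proposition 2.8]{LV}, but the proof given there identifies the source of \eqref{kummer-eq} with its image without justification. Together with the conjectures above, it would give $\Lambda(E)=H^1_f(E,T)$. An integral statement of this type is a hypothesis in recent work on the Tamagawa number conjecture (\cite[\S 1.2.1]{LV2}, \cite{LPV}). We show that both statements are false in general, explain why, and compute the discrepancy in infinitely many cases.

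Suppose that $f$ is ordinary, i.e., that $a_p\in\cO^\times$. Then $T$ has a quotient $T^-$ of rank one on which $G_{\Q_p}$ acts by an unramified twist of the $(1-r)$-th power of the cyclotomic character. Define the \emph{strict Selmer group}
\[ H^1_\str(E,T):=\ker\Bigl(H^1(E,T)\longrightarrow\bigoplus_{w\mid p}H^1(E_w,T^-)\Bigr). \]
By contrast, a class lies in $H^1_f(E,T)$ as soon as its image in each $H^1(E_w,T^-)$ is torsion.

\begin{theorem} \label{local-intro}
If $f$ is ordinary then $\Lambda(E)\subset H^1_\str(E,T)$ for every number field $E$.
\end{theorem}

This is Theorem \ref{local-thm} below. It holds for all cycles, and requires no relation between $p$ and $k$.

Our main result shows that this bound is attained in a situation where it is a real constraint. Let $K$ be an imaginary quadratic field in which the primes dividing $N$ split and $p$ does not. Assumption \ref{ass} asks, in essence, that over $K$ the module $T/\varpi T$ look like the $p$-torsion of an elliptic curve with split multiplicative reduction at $p$, trivial $p$-Selmer group and central $L$-value prime to $p$. An extension $L/K$ is \emph{admissible} if it has $p$-power degree, lies in a ring class field, and is ramified, away from $p$, only at primes $v\nmid N$ such that $H^0(K_v,T/\varpi T)=0$.

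\begin{theorem} \label{main-intro}
Suppose that Assumption \ref{ass} holds and let $L/K$ be admissible. Let $\mathfrak a$ be the ideal $\bigl(a_p-1,\,p(k-2)\bigr)$ of $\cO$, which is proper.
\begin{enumerate}
\item $\Lambda(L)=H^1_\str(L,T)$. This is a free $\cO[\Gal(L/K)]$-module of rank one, generated by the trace of a Heegner cycle.
\item $H^1_f(L,T)/\Lambda(L)\simeq\bigoplus_{w\mid p}\cO/\mathfrak a$.
\item If $L/K$ is unramified at $p$ then $\Lambda(L)=\mathfrak a\cdot H^1_f(L,T)$.
\end{enumerate}
\end{theorem}

Theorem \ref{main-intro} is proved in \S\ref{main-subsec}. In case (3) the map $\Lambda(L)\to H^1(L,T/\varpi T)$ is identically zero. The hypotheses are easy to check in level one, where for each $k\geq12$ with $k\equiv2\pmod{10}$ there is a unique $11$-ordinary eigenform $f_k\in\Z_{11}[[q]]$; for instance, $f_{12}=\Delta$.

\begin{corollary} \label{delta-intro}
Let $p=11$, $f=f_k$ and $K=\Q(\sqrt{-11})$. Then $H^1_f(K,T)\simeq\Z_{11}$ and
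\[ \Lambda(K)=11(k-2)\cdot H^1_f(K,T). \]
If $k\equiv2\pmod{20}$ then the same holds with $\Q$ in place of $K$.
\end{corollary}

The factor $11(k-2)$ does not come from a normalization: the integral cohomology of $W$ maps \emph{onto} $T$ (Lemma \ref{onto-lemma}). Note also that for $\Delta$ the prime $11$ does not divide $(k-2)!$, so Scholl's projector is $p$-integral. The phenomenon is not confined to one prime, as we show in \S\ref{every-subsec}.

\begin{theorem} \label{every-intro}
For every prime $p\geq5$ there is an $N$ prime to $p$ with the following property. For every $m\geq1$ there are infinitely many $p$-ordinary newforms of level $N$ such that $H^1_f(\Q,T)$ is free of positive rank and $\Lambda(\Q)\subset p^mH^1_f(\Q,T)$.
\end{theorem}

The closest earlier work is that of Bloch and Esnault (\cite{BE}). They discovered that ordinary reduction at $p$ obstructs the $p$-divisibility of cycles, an idea developed by Schoen (\cite{Schoen}) and Totaro (\cite{Totaro}), among others. Lemma \ref{special-lemma} is an elementary dual form of their obstruction. We do not assume that $W$ has ordinary reduction, and to avoid losing powers of $p$ we prove an integral invariant cycle theorem (Proposition \ref{invariant-prop}). It is a counterpart in weight $k$ of results of Mazur--Wiles and Ohta for modular Jacobians (\cite{MW}, \cite{Ohta}).

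The lower bound in Theorem \ref{main-intro} needs a different idea. Known indivisibility theorems for Heegner cycles (see \cite{Wang}, \cite{LV2}) show that a Heegner class is non-zero in $H^1(K,T/\varpi T)$, and here it is zero. We detect it instead by the valuation of its canonical local lift at $p$. This valuation is computed from the congruences of Hida and Ash--Stevens (\cite{Hida}, \cite{AS}) and the method of Bertolini and Darmon for Heegner points in component groups (\cite{BD}). We then conclude with Nekov\'a\v{r}'s Selmer complexes (\cite{NekSC}). The divisibility of the Heegner class alone is of the same nature as the exceptional zero of Howard's big Heegner point (\cite{Howard}), studied by Castella when $p$ splits (\cite{Castella}).

Our results concern lattices rather than ranks. We do not prove the Beilinson--Bloch conjecture in any new case. Nor do we decide \cite[Question 5.2]{LV}, which is posed for primes at which our obstruction vanishes (see Section \ref{question-sec}).

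\subsubsection*{Notation and conventions}
Cohomology is continuous \'etale or Galois cohomology. A bar over a variety denotes base change to an algebraic closure in characteristic $0$, and a subscript $s$ denotes the special fibre over $\bar\F_p$. We fix an embedding $\bar\Q\hookrightarrow\bar\Q_p$ and write $I_p\subset G_{\Q_p}$ for the inertia group. If $F$ is a $p$-adic field then $\ord_F$ is its normalized valuation. Throughout, $n:=k-2$ and $\bar T:=T/\varpi T$. References to \cite{LV} follow the numbering of its 2013 version.

\section{Abel--Jacobi images of modular motives}

\subsection{Kuga--Sato varieties}

Put $M:=N$ if $N\geq3$ and $M:=4$ otherwise. Let $Y$ be the moduli scheme over $\Z[1/M]$ of elliptic curves with full level $M$ structure, $X$ its compactification and $\pi:\mathcal E\to Y$ the universal curve. Let $U$ be the $n$-fold fibre power of $\mathcal E$ over $Y$, and $W$ its smooth projective compactification over $\Z[1/M]$ (\cite{Del}, \cite{Scholl}). The relative dimension of $W$ is $n+1=2r-1$, so a cycle of codimension $r$ has dimension $r-1\geq1$.

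Let $Y_0$ be the moduli stack of elliptic curves with $\Gamma_0(N)$-structure. Its automorphism groups have order prime to $p$. The map $Y\to Y_0$ is \'etale and Galois, with a group $B$ whose order is prime to $p$ if $p\nmid\phi(N)$.

Define sheaves $\cL:=R^1\pi_*\Z_p$ and $\cF:=\cL^{\otimes n}$ on $Y$ and on $Y_0$. In characteristic $p$ the stalk of $\cL$ has rank $1$ at ordinary points and is zero at supersingular points. Let $\epsilon:=\prod_i(1-\iota_i)/2$, where $\iota_i$ is inversion in the $i$-th factor of $U$. By the K\"unneth formula, over any field in which $M$ is invertible,
\begin{equation} \label{kunneth-eq}
\epsilon H^{n+i}(U,\Z_p)=H^i(Y,\cF),\qquad\epsilon H^{n+i}_c(U,\Z_p)=H^i_c(Y,\cF).
\end{equation}
We never use the projector attached to the symmetric group.

\subsection{Galois representations}

Let $V$ be the $f$-isotypic quotient of $H^1(\bar Y_0,\Sym^n\cL)(r)\otimes\cO[1/p]$. For $\ell\nmid Np$, an arithmetic Frobenius at $\ell$ has trace $a_\ell/\ell^{r-1}$ and determinant $\ell$ on $V$. The trace from $Y$ to $Y_0$ and the quotient map $\cF\to\Sym^n\cL$ give
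\[ \pr:H^1(\bar Y,\cF)(r)\otimes\cO\longrightarrow H^1(\bar Y_0,\Sym^n\cL)(r)\otimes\cO\longrightarrow V. \]
The first arrow is surjective because $\bar Y_0$ has $p$-cohomological dimension $1$. Let $T$ be the image of $\pr$. Restricting to $U$ and applying $\epsilon$ and $\pr$, we obtain
\begin{equation} \label{WT-eq}
H^{2r-1}\bigl(\bar W,\cO(r)\bigr)\longrightarrow T.
\end{equation}

\begin{lemma} \label{onto-lemma}
If $\bar T$ is irreducible then \eqref{WT-eq} is surjective.
\end{lemma}

\begin{proof}
Its image contains that of $H^1_c(\bar Y,\cF)(r)\otimes\cO$, so its cokernel is a subquotient of the boundary cohomology of $\bar Y$. By the theory of the Tate curve, $G_\Q$ acts on the simple subquotients of the latter through abelian groups. A non-zero cokernel would have $\bar T$ as a quotient. But $\bar T$, being odd and irreducible, is absolutely irreducible.
\end{proof}

If $\bar T$ is irreducible then all stable lattices in $V$ are homothetic, so $T$ agrees up to homothety with the lattice used in \cite{Nek} and \cite{LV}.

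\subsection{Abel--Jacobi maps}

Let $E$ be a field of characteristic $0$. Write $\CH^r(W/E)_0$ for the kernel of the cycle class map to $H^{2r}(\bar W,\Z_p(r))$. The Hochschild--Serre spectral sequence and \eqref{WT-eq} give
\[ \AJ_E:\CH^r(W/E)_0\otimes\cO\longrightarrow H^1(E,T), \]
and $\Lambda(E)$ is the image of this map. Since $H^2(\bar Y,\cF)=0$, functoriality of the spectral sequence shows that $\AJ_E$ is the restriction of the composite
\begin{equation} \label{AJ-open-eq}
\CH^r(W/E)\otimes\cO\longrightarrow H^2\bigl(Y_E,\cF(r)\bigr)\otimes\cO\longrightarrow H^1\bigl(E,H^1(\bar Y,\cF)(r)\bigr)\otimes\cO\overset{\pr}{\longrightarrow}H^1(E,T).
\end{equation}
By comparison with singular cohomology and flatness of $\Z_p$ over $\Z$, every element of $\CH^r(W/E)\otimes\Z_p$ with trivial cycle class lies in $\CH^r(W/E)_0\otimes\Z_p$.

\subsection{Selmer groups}

\emph{From now on $f$ is ordinary.} Let $\alpha$ be the unit root of $x^2-a_px+p^{k-1}$. By \cite{Wiles} there is an exact sequence of $G_{\Q_p}$-modules
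\[ 0\longrightarrow T^+\longrightarrow T\longrightarrow T^-\longrightarrow0 \]
with $T^\pm$ free of rank one. The action on $T^-$ is given by the character
\[ \delta:=\chi_{\rm cyc}^{1-r}\cdot{\rm unr}(\alpha), \]
where ${\rm unr}(\alpha)$ is unramified and sends the arithmetic Frobenius to $\alpha$. Put $V^\pm:=T^\pm[1/p]$. As $r\neq1$, for every finite extension $F/\Q_p$ we have
\begin{equation} \label{torsion-eq}
H^0(F,T^-)=0,\qquad H^1(F,T^-)_{\rm tors}=H^0(F,V^-/T^-).
\end{equation}

\begin{lemma} \label{BK-lemma}
Let $E$ be a number field. Every class in $H^1(E,T)$ is unramified outside $Np$. It lies in $H^1_f(E,T)$ if and only if its image in $H^1(E_w,T^-)$ is torsion for all $w\,|\,p$.
\end{lemma}

\begin{proof}
For $v\nmid Np$ the Weil bounds give $H^0(E_v,T(-1))=0$, whence the first claim. For $v\nmid p$ one has $H^1(E_v,V)=0$ (see the proof of \cite[Theorem 2.4]{LV}), so there is no condition at $v$. Let $w\,|\,p$. Since $V^+$ is an unramified twist of the $r$-th Tate twist and $r\geq2$, the dimension formulas of \cite[\S 3]{BK} show that $H^1_f(E_w,V^+)$, $H^1(E_w,V^+)$ and $H^1_f(E_w,V)$ all have dimension $[E_w:\Q_p]$. By \eqref{torsion-eq}, $H^1(E_w,V^+)$ injects into $H^1(E_w,V)$. Its image is therefore $H^1_f(E_w,V)$.
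\end{proof}

\section{A local condition on algebraic cycles}

We first show that Abel--Jacobi classes are invisible to the $p$-adic \'etale cohomology of the special fibre. We then identify that cohomology for Kuga--Sato varieties.

\subsection{Cycles and the special fibre}

Let $F/\Q_p$ be finite. Let $\mathcal X$ be a proper $\cO_F$-scheme whose generic fibre $\mathcal X_F$ is smooth of dimension $j+d$. Specialization and cup product give a $G_F$-equivariant map
\[ \beta:H^{2j-1}\bigl(\bar{\mathcal X}_F,\Z_p(j)\bigr)\longrightarrow\Hom\bigl(H^{2d+1}(\mathcal X_s,\Z_p),\Z_p(-d)\bigr). \]

\begin{lemma} \label{special-lemma}
If $d\geq1$ then the map induced by $\beta$ on $H^1(F,-)$ kills the Abel--Jacobi class of every homologically trivial cycle $z$ of dimension $d$ on $\mathcal X_F$.
\end{lemma}

\begin{proof}
Let $\mathcal Z\subset\mathcal X$ be the closure of the support of $z$ and let $\mathcal V$ be its complement. By purity, $H^{2j-1}(\bar{\mathcal X}_F,\Z_p(j))$ injects into $H^{2j-1}(\bar{\mathcal V}_F,\Z_p(j))$. The latter group contains an element $b$ with residue $z$, and up to sign the Abel--Jacobi class is represented by $\sigma\mapsto\sigma b-b$ (\cite[\S 9]{Jan}).

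The scheme $\mathcal Z_s$ is proper of dimension $d$ in characteristic $p$, so $H^i(\mathcal Z_s,\Z/p^m\Z)=0$ for $i>d$ by Artin--Schreier theory. Since $2d>d$, the map
\[ H^{2d+1}_c(\mathcal V_s,\Z_p)\longrightarrow H^{2d+1}(\mathcal X_s,\Z_p) \]
is an isomorphism. Its source specializes to $H^{2d+1}_c(\bar{\mathcal V}_F,\Z_p)$, which pairs with $H^{2j-1}(\bar{\mathcal V}_F,\Z_p(j))$. Hence $\beta$ extends equivariantly to this last group, and $\beta(\sigma b-b)=\sigma\beta(b)-\beta(b)$ is a coboundary.
\end{proof}

The hypothesis $d\geq1$ is what separates weight $k\geq4$ from weight $2$.

\subsection{Inertia invariants}

Put $S:=H^1_c(Y_s,\cF)$ and $H:=H^1_c(\bar Y,\cF)$. These are finitely generated $\Z_p$-modules, and $H$ is torsion-free because $H^0_c(\bar Y,\cF/p)=0$. On a curve in characteristic $p$ the group $H^2_c$ vanishes for $p$-torsion sheaves, so
\[ S/pS=H^1_c(Y_s,\cF/p). \]
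On $Y_s$ we have $\cF/p=j_!\,\cU^{\otimes n}$, where $j$ is the inclusion of the ordinary locus and $\cU$ is the rank one local system $R^1\pi_*\F_p$ on it.

\begin{lemma} \label{inj-lemma}
The specialization map $H^1_c(Y_s,\cF/p)\to H^1_c(\bar Y,\cF/p)$ is injective.
\end{lemma}

\begin{proof}
Extend $\cF/p$ by zero to $X$ and let $\Psi$ be its sheaf of nearby cycles in degree $0$. It vanishes at the cusps. Specialization factors as
\[ H^1_c(Y_s,\cF/p)\longrightarrow H^1_c(Y_s,\Psi)\longrightarrow H^1_c(\bar Y,\cF/p). \]
The second arrow is injective, being an edge map in degree $1$ of the spectral sequence of nearby cycles. We treat the first.

Let $g:Y'\to Y\otimes\Z_p[\zeta_p]$ be the curve classifying Drinfeld bases of $\mathcal E[p]$ with Weil pairing $\zeta_p$. Generically it is an $\SL_2(\F_p)$-torsor trivializing $\cL/p$. By \cite[Theorem 13.7.6]{KM}, $Y'_s$ is the reduced union of $p+1$ Igusa curves. It has $p^2-1$ points above an ordinary point and one point above a supersingular point. As $Y'_s$ is reduced, $Y'$ stays normal over the integers of $\bar\Q_p$. Therefore, on $Y_s$,
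\[ \Psi=(g_*\F_p\otimes P)^{\SL_2(\F_p)},\qquad P:=(\F_p^2)^{\otimes n}. \]
At a supersingular point the stalk of $\Psi$ is $P^{\SL_2(\F_p)}$. On the ordinary locus $\Psi$ is the local system given by the action of the Igusa group $\F_p^\times$ on the invariants in $P$ of a unipotent subgroup. This local system is semisimple, since $\F_p^\times$ has order prime to $p$.

Let $\mathcal C\subset\Psi$ be the constant subsheaf on $Y_s$ with value $P^{\SL_2(\F_p)}$. We have shown that $\Psi/\mathcal C=j_!\mathcal G$ with $\mathcal G$ semisimple. A stalk of $\cU$ is a line $\F_pu\subset\F_p^2$, and $u^{\otimes n}$ is not $\SL_2(\F_p)$-invariant because $n>0$. So $\cU^{\otimes n}$ injects into $\mathcal G$, and $\cF/p\to\Psi/\mathcal C$ is a split injection. It follows that the first arrow is injective.
\end{proof}

Let $\omega$ be the Hodge bundle on $X$, and let $h$ be the number of eigenvalues of $T_p$ on $H^0(\bar X,\omega^k)$ that are $p$-adic units, counted with multiplicity.

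\begin{lemma} \label{rank-lemma}
$\dim_{\F_p}S/pS=h$, and $H^{I_p}$ has rank at most $h$.
\end{lemma}

\begin{proof}
Let ${\rm Ha}$ be the Hasse invariant and put $\mathcal N:=\omega^{-n}(-{\rm cusps})$ on $X_s$. The Frobenius of $R^1\pi_*\cO_{\mathcal E}=\omega^{-1}$ induces the $p$-linear map $\Phi(x)={\rm Ha}^nx^p$ on $\mathcal N$. In the \'etale topology $1-\Phi$ is surjective, and its kernel is the extension by zero of $\cU^{\otimes n}$. Since $H^0(X_s,\mathcal N)=0$, we get $S/pS=H^1(X_s,\mathcal N)^{\Phi=1}$. The dimension of this space is that of the part of $H^1(X_s,\mathcal N)$ on which $\Phi$ is bijective.

By Serre duality and the Kodaira--Spencer isomorphism, $H^1(X_s,\mathcal N)$ is dual to $H^0(X_s,\omega^k)$. The transpose of $\Phi$ is a Cartier operator, acting on $q$-expansions by $\sum b_mq^m\mapsto\sum b_{pm}^{1/p}q^m$. So a form is killed by a power of it if and only if it is killed by a power of $T_p$. Forms of weight $k$ lift to characteristic $0$ (\cite[\S 1.7]{Katz}), and the first claim follows.

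The space $H[1/p]$ is the sum of one copy of $H^1_c(\bar Y,\Sym^n\cL)[1/p]$ and of copies of $H^1_c(\bar Y,\Sym^{n-2i}\cL)(-i)[1/p]$ with $i\geq1$. The latter do not have Hodge--Tate weight $0$, so they have no $I_p$-invariants. The former is an extension of parabolic cohomology by a space with one dimension for each cusp. The number of cusps is the number of Eisenstein series of weight $k$, and these all have unit $T_p$-eigenvalue.

Over $\bar\Q_p$, parabolic cohomology is a sum of two-dimensional representations indexed by an eigenbasis of the cusp forms. Each is crystalline with distinct Hodge--Tate weights, and its Frobenius has the Hecke polynomial at $p$ as characteristic polynomial (\cite[Theorem 1.2.4]{Scholl}). So it has at most one line of $I_p$-invariants, and none unless the $T_p$-eigenvalue is a unit.
\end{proof}

\begin{proposition} \label{invariant-prop}
Specialization is an isomorphism $S\simeq H^{I_p}$.
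\end{proposition}

\begin{proof}
By Lemma \ref{inj-lemma} the map $S/pS\to H/pH$ is injective. As $H$ is free, $S$ maps isomorphically onto a direct summand of $H$, of rank $h$. This summand lies in $H^{I_p}$, which has rank at most $h$.
\end{proof}

\subsection{The strict condition}

\begin{theorem} \label{local-thm}
For every finite extension $F/\Q_p$, the image of $\Lambda(F)$ in $H^1(F,T^-)$ is zero. In particular, $\Lambda(E)\subset H^1_\str(E,T)$ for every number field $E$.
\end{theorem}

\begin{proof}
Since $H^2(\bar Y,\cF)=0$ and $r-n-1=1-r$, Poincar\'e duality gives
\[ H\otimes\cO=\Hom_{\Z_p}\bigl(H^1(\bar Y,\cF)(r),\cO(1-r)\bigr). \]
As an $I_p$-module $T^-$ is isomorphic to $\cO(1-r)$. So the composite of $\pr$ with $T\to T^-$ is cup product with a class $u\in H^{I_p}\otimes\cO$. The line $\cO u$ is $G_{\Q_p}$-stable, and cup product identifies $T^-$ with $\Hom_\cO(\cO u,\cO(1-r))$ equivariantly.

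By Proposition \ref{invariant-prop} we may regard $\cO u$ as a submodule of $S\otimes\cO$. Using \eqref{kunneth-eq} we obtain an equivariant map
\[ \cO u\longrightarrow H^{2r-1}_c(U_s,\cO)\longrightarrow H^{2r-1}(W_s,\cO). \]
Specialization commutes with \eqref{kunneth-eq} and with extension by zero from $U$ to $W$. Hence $H^{2r-1}(\bar W,\cO(r))\to T^-$ factors equivariantly through the map $\beta\otimes\cO$ attached to $\mathcal X=W\otimes\cO_F$, with $j=r$ and $d=r-1$. Now apply Lemma \ref{special-lemma}.
\end{proof}

The next corollary follows by the descent argument of \cite{BE} and \cite{Schoen}.

\begin{corollary} \label{descent-coro}
Suppose that $\bar T$ is irreducible and let $E'/E$ be an extension of number fields.
\begin{enumerate}
\item $H^1_\str(E,T)$, and hence $\Lambda(E)$, is torsion-free.
\item If $y\in\Lambda(E)$ is divisible by $\varpi^m$ in $\Lambda(E')$ then it is divisible by $\varpi^m$ in $H^1_\str(E,T)$.
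\item If $\Lambda(E)\neq0$ then \eqref{kummer-eq} fails to be injective for some $m$ over some finite extension of $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
By the Weil bounds, $T$ has no invariants over a number field. Inflation-restriction, applied globally to $T$ and locally to $T^-$, gives $H^1_\str(E,T)=H^1_\str(E',T)^{\Gal(E'/E)}$ when $E'/E$ is Galois.

To prove (1) we may thus assume that $E/\Q$ is Galois. The torsion of $H^1(E,T)$ is $H^0(E,V/T)$. The strict classes in it form a $G_\Q$-submodule of $V/T$, which lies in $V^+/T^+$ by \eqref{torsion-eq}. By irreducibility it is zero.

In (2) we may assume that $E'/E$ is Galois. If $y=\varpi^mz$ with $z\in\Lambda(E')$ then $z$ is Galois invariant by (1), so it lies in $H^1_\str(E,T)$.

For (3), take $y\neq0$ in $\Lambda(E)$ and $m$ such that $y\notin p^mH^1_\str(E,T)$. The image of $y$ in $H^1(E,T/p^mT)$ dies over a finite extension $E'$, while $y\notin p^m\Lambda(E')$ by (2).
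\end{proof}

\section{Indivisibility properties of Heegner cycles}

In this section we construct a linear form on $H^1_\str(K,T)$ and evaluate it on Heegner cycles (Theorem \ref{reciprocity-thm}).

\subsection{Assumptions}

Let $K$ be an imaginary quadratic field of discriminant $D<-4$, with character $\chi_K$, in which the primes dividing $N$ split and $p$ does not. Write $K_p:=K\otimes\Q_p$. Fix an ideal $\mathfrak n$ with $\cO_K/\mathfrak n\simeq\Z/N\Z$. For $c$ prime to $N$ let $\cO_c$ be the order of conductor $c$ and $K[c]$ its ring class field. The isogeny $\C/\cO_c\to\C/(\cO_c\cap\mathfrak n)^{-1}$ defines a Heegner point $x_c\in X_0(N)(K[c])$.

Let $\cS$ be the set of supersingular points of $X_0(N)$ over $\bar\F_p$. Every conjugate of $x_c$ reduces into $\cS$. An \emph{$f$-eigenfunction} is a map $\varphi:\cS\to\F$ such that $\varphi(T_\ell x)=a_\ell\varphi(x)$ for all $x\in\cS$ and all primes $\ell\nmid Np$, where $\varphi$ is extended linearly to divisors. For $c$ prime to $Np$ set
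\[ \cP_c(\varphi):=\sum_{\sigma\in\Gal(K[c]/K)}\varphi\bigl(\red(\sigma x_c)\bigr). \]
The norm relations for Heegner points give, for $\ell\nmid cNpD$,
\begin{equation} \label{norm-eq}
\cP_{c\ell}(\varphi)=\bigl(a_\ell-1-\chi_K(\ell)\bigr)\cP_c(\varphi).
\end{equation}
Finally, let $\Sel(K,\bar T)$ be the group of classes in $H^1(K,\bar T)$ that are unramified outside $Np$ and vanish in $H^1(K_p,\bar T^-)$.

\begin{assumption} \label{ass}
The form $f$ is ordinary, $p\nmid\phi(N)$, and the following hold.
\begin{enumerate}
\item $G_K$ acts trivially on $\F_p(r-1)$.
\item $\bar\rho:=\bar T(r-1)$ is irreducible. Its restriction to $G_{\Q_p}$ is an extension of $\F$ by $\F(1)$ that is \emph{tr\`es ramifi\'ee}, i.e., whose class ${\bf q}\in\Q_p^\times\otimes\F$ has non-zero valuation.
\item $\Sel(K,\bar T)=0$.
\item $\cP_1(\varphi)\neq0$ for every non-zero $f$-eigenfunction $\varphi$.
\end{enumerate}
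\end{assumption}

This assumption is in force until the end of \S\ref{main-subsec}. Condition (1) implies that $p-1$ divides $n$, and lets us identify $\bar T$ with $\bar\rho$ as a $G_K$-module. A Frobenius at $\ell$ has trace $a_\ell$ and determinant $\ell$ on $\bar\rho$. By (2), $\F(1)$ is the only $G_{\Q_p}$-stable line in $\bar\rho$. Hence $a_p\equiv1\pmod\varpi$, and over $K_p$ we have $\bar T^+=\F(1)$ and $\bar T^-=\F$.

A tr\`es ramifi\'ee representation is not finite at $p$ (\cite[\S 2.8]{Serre}), so $\bar\rho$ does not arise from $J_0(N)$. We may therefore fix an integral polynomial $t$ in the operators $T_\ell$, $\ell\nmid Np$, that annihilates $J_0(N)$ and whose value at $(a_\ell)_\ell$ is non-zero in $\F$.

\subsection{Heegner cycles}

Let $c=c_0p^a$, with $c_0$ prime to $Np$ and $a\geq2$ even. Choose an elliptic curve $A$ with $\Gamma_0(N)$-structure over $K[c]$ representing $x_c$. Let $\Gamma_{\pm}\subset A\times A$ be the graph of $\pm\xi$, where $\xi:=c\sqrt D$. Place a copy of
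\[ (\Gamma_+-\Gamma_-)^{r-1}\in\CH^{r-1}(A^n) \]
in a fibre of $U$ for each level $M$ structure on $A$ lifting the given structure. The sum of these copies is a cycle $Z_c$ of codimension $r$ on $W$. It is defined over $K[c]$ and fixed by $B$ and by $\epsilon$. Let $y_c\in H^1(K[c],T)$ be its image under \eqref{AJ-open-eq}. This is the Heegner class of \cite{Nek}, defined without dividing by $n!$.

\begin{lemma} \label{algebraic-lemma}
$y_c\in\Lambda(K[c])$.
\end{lemma}

\begin{proof}
The group $\bar\rho(G_{\Q(\mu_p)})$ contains a non-trivial unipotent element and is normal in an irreducible group. So it contains two unipotent elements with different fixed lines, and their product has trace different from $2$. Thus there is a prime $\ell\nmid M$ with $\ell\equiv1\pmod p$ and $a_\ell\not\equiv2\pmod\varpi$.

The operator $T_\ell$ is a finite \'etale correspondence on $U$. It acts on cycles supported in fibres of $U\to Y$, compatibly with their classes in cohomology with or without compact supports. The geometric class of $Z_c$ with compact supports lies in $H^2_c(\bar Y,\cF(r))^B$. Modulo $p$ this group is a twist of the $\SL_2(\F_p)$-coinvariants of a stalk of $\cF/p$. An $\ell$-isogeny preserves the Weil pairing on $p$-torsion, so $T_\ell$ acts on these coinvariants as $\ell+1\equiv2$.

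By the Cayley--Hamilton theorem, $H^2_c(\bar Y,\cF(r))^B$ is killed by $Q(T_\ell)$ for some $Q\in\Z_p[x]$ congruent modulo $p$ to a power of $x-2$. Then $Q(T_\ell)Z_c$ is homologically trivial on $W$. Its Abel--Jacobi class is $Q(a_\ell)y_c$, and $Q(a_\ell)\in\cO^\times$.
\end{proof}

\subsection{Reduction to weight two}

Let $C\subset A[p]$ be the kernel of $\C/\cO_c\to\C/\cO_{c/p}$. The pair $(x_c,C)$ is a point $x'_c\in X_0(Np)(K[c])$. Put $J:=J_0(Np)$ and write $\kappa$ for the Kummer map of $J$ modulo $p$. Denote by $\bar y_c$ the image of $y_c$ in $H^1(K[c],\bar T)$.

\begin{proposition} \label{weight-two-prop}
There is a $G_\Q$-equivariant surjection $\psi:J[p]\otimes\F\to\bar\rho$, with $\psi\circ T_\ell=a_\ell\psi$ for $\ell\nmid Np$, such that $\bar y_c$ is an $\F^\times$-multiple of $\psi\bigl(\kappa(x'_c-\infty)\bigr)$.
\end{proposition}

\begin{proof}
Let $\lambda:Y'_0\to Y_0$ be the covering, over $\Q$, that classifies subgroups of order $p$. A stalk of $\Sym^n\cL/p$ is the space of homogeneous polynomials of degree $n$ on the $p$-torsion of an elliptic curve. Since $p-1$ divides $n$, such a polynomial is constant on the non-zero vectors of each line. This defines
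\[ {\rm ev}:\Sym^n\cL/p\longrightarrow\lambda_*\F_p. \]
If $n>p-1$ then ${\rm ev}$ is surjective. If $n=p-1$ then its image is the sheaf of functions with sum zero. In both cases the image is a direct summand.

The operator $T_p$ on $H^1(\bar Y_0,\Sym^n\cL/p)$ involves composing polynomials with isogenies of degree $p$. These have rank one on $p$-torsion, so composition with them kills $\ker({\rm ev})$. Hence $T_p$ kills the image of $H^1(\bar Y_0,\ker({\rm ev}))$. On the other hand, $\bar T$ is a quotient of $H^1(\bar Y_0,\Sym^n\cL/p)(r)\otimes\F$ on which $T_p$ acts by $a_p\neq0$. The quotient map therefore factors through ${\rm ev}$. After a twist we obtain a Galois and Hecke equivariant surjection
\[ \psi:H^1\bigl(\bar Y'_0,\F(1)\bigr)\longrightarrow\bar\rho. \]
The source contains $J[p]\otimes\F$, and $G_\Q$ acts on the quotient through an abelian group. So $\psi$ is still surjective on $J[p]\otimes\F$. For the same reason, and because $t$ kills $J_0(N)$, the map $\psi$ vanishes on $\lambda^*H^1(\bar Y_0,\F(1))$.

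Up to a factor $\pm2$, the class of $\Gamma_+-\Gamma_-$ is the bilinear form $\langle v,\xi v'\rangle$ on $T_pA$, where $\langle\,,\rangle$ is the Weil pairing. The module $T_pA$ is free of rank one over $\cO_c\otimes\Z_p=\Z_p[\xi]$, and $p\,|\,\xi^2$. So $\xi$ acts on $A[p]$ as a non-zero nilpotent, with kernel and image $C$. It follows that $\langle v,\xi v\rangle^{r-1}$ is a non-zero multiple of $l(v)^n$, for a linear form $l$ with kernel $C$. The function ${\rm ev}(l^n)$ is $0$ at $C$ and $1$ at the other lines.

Thus ${\rm ev}$ takes the class of $Z_c$ to a non-zero multiple of the class of the divisor $\lambda^*x_c-x'_c$ on $Y'_0$. The term $\lambda^*x_c$ contributes nothing after $\psi$ is applied. The class of $x'_c$ in $H^1\bigl(K[c],H^1(\bar Y'_0,\F_p(1))\bigr)$ is, up to sign, the image of $\kappa(x'_c-\infty)$. The result now follows from \eqref{AJ-open-eq}.
\end{proof}

\subsection{Valuations}

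For a finite extension $F/K_p$, Kummer theory gives a linear form
\[ \ord_F:H^1(F,\bar T^+)=F^\times\otimes\F\longrightarrow\F. \]
The kernel of $H^1(F,\bar T^+)\to H^1(F,\bar T)$ is spanned by ${\bf q}$. If $p$ divides the ramification index $e_F$ of $F/\Q_p$ then $\ord_F({\bf q})=0$. In that case $\ord_F$ is well defined on the image of $H^1(F,\bar T^+)$ in $H^1(F,\bar T)$. This is why we work with conductors divisible by $p^2$.

\begin{proposition} \label{valuation-prop}
There is a non-zero $f$-eigenfunction $\varphi$ with the following property. If $F$ is the completion of $K[c]$ in $\bar\Q_p$ and $\sigma\in\Gal(K[c]/K)$ then $\psi\bigl(\kappa(\sigma x'_c-\infty)\bigr)$ lies in the image of $H^1(F,\bar T^+)$, and
\[ \ord_F\psi\bigl(\kappa(\sigma x'_c-\infty)\bigr)=\varphi\bigl(\red(\sigma x_{c_0})\bigr). \]
\end{proposition}

\begin{proof}
We may replace $F$ by its compositum with the unramified quadratic extension of $\Q_p$. The special fibre of $X_0(Np)$ consists of two copies of $X_0(N)_s$ crossing at the points $x\in\cS$, with thickness $w_x:=|\Aut(x)|/2\in\{1,2,3\}$ (\cite{DR}). Hence $J$ has a Raynaud uniformization $\mathsf G/\Gamma$ over $F$. Here $\mathsf G$ is an extension of an abelian scheme with special fibre $J_0(N)_s^2$ by a split torus $\mathsf T$. The character group of $\mathsf T$ is the group $\mathsf X$ of divisors of degree $0$ on $\cS$. The valuation $\ord_F$ gives a Hecke equivariant map
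\[ \trop:\mathsf G(F)\longrightarrow\Hom(\mathsf X,\Z). \]
On $\Gamma\simeq\mathsf X$ it is $e_F$ times the monodromy pairing, so it vanishes on $\Gamma$ modulo $p$.

The operator $t$ maps $\mathsf G$ into $\mathsf T$. By considering the action of $I_p$, we see that $\psi$ maps $\mathsf T[p]=\Hom(\mathsf X,\mu_p)$ into $\F(1)$. It is given there by a Hecke eigenvector $\gamma=\sum\gamma_x[x]\in\mathsf X\otimes\F$. If $\gamma$ were $0$ then $\psi$ would kill $t\mathsf G[p]$, hence $\mathsf G[p]$, and $\bar\rho$ would be a quotient of the unramified module $\Gamma\otimes\F$. So $\gamma\neq0$.

Let $P\in J(F)$ and let $\tilde P\in\mathsf G(F)$ be a lift of it. Then $\kappa(tP)$ is the image of the Kummer class of $t\tilde P\in\mathsf T(F)$. Since $t$ acts on $\psi$ and on $\gamma$ by the same non-zero scalar, $\psi(\kappa(P))$ comes from $H^1(F,\bar T^+)$ and
\begin{equation} \label{trop-eq}
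\ord_F\psi\bigl(\kappa(P)\bigr)=\trop(\tilde P)(\gamma).
\end{equation}

Now take $P=\sigma x'_c-\infty$ and put $x:=\red(\sigma x_c)$. The curve $A^\sigma$ is a quasi-canonical lifting of level $a$. The index $e_F$ is $p^{a-1}(p+1)$ or $2p^a$, according as $p$ is inert or ramified in $K$. By \cite[Proposition 5.3]{Gross} the Hasse invariant of $A^\sigma$ has valuation $1/e_F$, where $p$ has valuation $1$, and that of $A^\sigma/C^\sigma$ has valuation $p/e_F$. Hence $C^\sigma$ is the canonical subgroup (\cite[Theorem 3.10.7]{Katz}). So $\sigma x'_c$ retracts to the point of the edge $x$ of the dual graph at distance $w_x/e_F$ from the vertex of $\infty$.

The map $\trop$ is given on divisors by $e_F$ times integration along paths in this graph (\cite{BR}; see also Edixhoven's appendix to \cite{BD}). Up to a sign depending only on conventions, the right hand side of \eqref{trop-eq} is therefore $w_x\gamma_x$. The operators $T_\ell$ are self-adjoint for the monodromy pairing, so $\varphi(x):=\pm w_x\gamma_x$ is a non-zero $f$-eigenfunction.

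Finally, the isogeny of degree $p^a$ from $\sigma x_c$ to $\sigma x_{c_0}$ reduces to the $a$-th power of Frobenius. As $a$ is even and the points of $\cS$ are defined over $\F_{p^2}$, we get $x=\red(\sigma x_{c_0})$.
\end{proof}

\subsection{A reciprocity law at $p$}

By \eqref{torsion-eq}, the localization at $p$ of a strict class comes from a \emph{unique} class with coefficients in $T^+$. So we may define
\[ \nu:H^1_\str(K,T)\longrightarrow H^1(K_p,T^+)\longrightarrow H^1(K_p,\bar T^+)\xrightarrow{\ord_{K_p}}\F. \]
By Theorem \ref{local-thm}, $\nu$ is defined on $\Lambda(K)$.

\begin{theorem} \label{reciprocity-thm}
With $\varphi$ as in Proposition \ref{valuation-prop}, $\nu\bigl(\cores_{K[c]/K}(y_c)\bigr)$ is an $\F^\times$-multiple of $\cP_{c_0}(\varphi)$.
\end{theorem}

\begin{proof}
Let $F$ be the completion of $K[c]$. By Lemma \ref{algebraic-lemma} and Theorem \ref{local-thm}, each conjugate $\sigma y_c$ has a unique lift $z_\sigma\in H^1(F,T^+)$. The lift of $\cores_{K[c]/K}(y_c)$ is $\sum_\sigma\cores_{F/K_p}(z_\sigma)$, where $\sigma$ runs over $\Gal(K[c]/K)$ modulo the decomposition group.

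On $F^\times\otimes\F$ corestriction is the norm, and $\ord_{K_p}$ of a norm is $\ord_F$ multiplied by the residue degree. The inertia group at $p$ is $\Gal(K[c]/K[c_0])$. It follows that
\[ \nu\bigl(\cores_{K[c]/K}(y_c)\bigr)=\sum_\sigma\ord_F(z_\sigma\bmod\varpi), \]
where $\sigma$ now runs over lifts of the elements of $\Gal(K[c_0]/K)$. Since $p\,|\,e_F$, each term depends only on $\sigma\bar y_c$. It is computed by Propositions \ref{weight-two-prop} and \ref{valuation-prop}.
\end{proof}

\section{The image of the Abel--Jacobi map}

\subsection{Results over ring class fields} \label{main-subsec}

Let $L/K$ be admissible, with Galois group $G$, and put $R:=\cO[G]$. This is a commutative local ring. Let $c_0$ be the product of the primes $\ell\neq p$ above which $L/K$ ramifies. The ramification there is tame, so $L\subset K[c]$ with $c=c_0p^a$ for some even $a\geq2$. Set
\[ y_L:=\cores_{K[c]/L}(y_c)\in\Lambda(L). \]

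\begin{lemma} \label{unit-lemma}
$\nu\bigl(\cores_{L/K}(y_L)\bigr)\neq0$.
\end{lemma}

\begin{proof}
If $\ell\,|\,c_0$ then $p$ divides $[K[\ell]:K[1]]=\ell-\chi_K(\ell)$. Hence $\ell\nmid D$, and in $\F$
\[ a_\ell-1-\chi_K(\ell)=a_\ell-1-\ell=-\det(1-{\rm Frob}_\ell\,|\,\bar\rho). \]
This is non-zero because $L$ is admissible. Now combine Theorem \ref{reciprocity-thm}, \eqref{norm-eq} and part (4) of Assumption \ref{ass}.
\end{proof}

Let $G_\Sigma$ be the Galois group of the maximal extension of $K$ unramified outside $Npc_0$. Consider the Selmer complex
\[ \mathbf C:={\rm Cone}\Bigl(R\Gamma(G_\Sigma,T\otimes_\cO R)\longrightarrow R\Gamma(K_p,T^-\otimes_\cO R)\Bigr)[-1]. \]
It is a perfect complex of $R$-modules, and $\bar{\mathbf C}:=\mathbf C\otimes^{\mathbf L}_R\F$ is the analogous complex for $\bar T$ (\cite[Proposition 1.6.5]{FK}; see also \cite{NekSC}). Shapiro's lemma, Lemma \ref{BK-lemma} and \eqref{torsion-eq} give an exact sequence
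\begin{equation} \label{complex-eq}
0\longrightarrow H^1(\mathbf C)\longrightarrow H^1(L,T)\longrightarrow\bigoplus_{w\mid p}H^1(L_w,T^-)\longrightarrow H^2(\mathbf C).
\end{equation}
In particular, $H^1(\mathbf C)=H^1_\str(L,T)$.

\begin{proposition} \label{complex-prop}
The $R$-modules $H^1(\mathbf C)$ and $H^2(\mathbf C)$ are free of rank one, and $y_L$ generates the first.
\end{proposition}

\begin{proof}
We compute the cohomology of $\bar{\mathbf C}$. The extension $\bar T$ of $\F$ by $\F(1)$ does not split over $K_p$, and $\mu_p\not\subset K_p$ because $p\geq5$. Hence $H^0(K,\bar T)=0$ and $H^2(K_p,\bar T^-)=0$. It follows that $\bar{\mathbf C}$ has cohomology only in degrees $1$ and $2$.

For $v\,|\,c_0$ we have $H^0(K_v,\bar T)=0$, so $H^1(K_v,\bar T)=0$ by local duality and the local Euler characteristic formula. Therefore there is an exact sequence
\[ 0\longrightarrow H^0(K_p,\bar T^-)\longrightarrow H^1(\bar{\mathbf C})\longrightarrow\Sel(K,\bar T)\longrightarrow0, \]
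and $H^1(\bar{\mathbf C})$ has dimension $1$. Both $R\Gamma(G_\Sigma,\bar T)$ and $R\Gamma(K_p,\bar T^-)$ have Euler characteristic $-2$, so $H^2(\bar{\mathbf C})$ has dimension $1$ too.

A minimal free complex representing $\mathbf C$ thus has the form $R\overset{\partial}{\to}R$, in degrees $1$ and $2$. We have $H^1(\mathbf C)=\ker(\partial)\subset R$, and $H^1(\mathbf C)\to H^1(\bar{\mathbf C})$ is reduction modulo the maximal ideal of $R$. The composite of this map with
\[ H^1(\bar{\mathbf C})\longrightarrow H^1(K_p,\bar T^+)\xrightarrow{\ord_{K_p}}\F \]
is $\nu\circ\cores_{L/K}$. By Lemma \ref{unit-lemma}, $y_L\in\ker(\partial)$ is a unit of $R$. Hence $\partial=0$, and all the claims follow.
\end{proof}

\begin{lemma} \label{index-lemma}
$H^0(L_w,V^-/T^-)\simeq\cO/\mathfrak a$ for every $w\,|\,p$, where $\mathfrak a=\bigl(a_p-1,\,p(k-2)\bigr)$.
\end{lemma}

\begin{proof}
The group in question is isomorphic to the quotient of $\cO$ by the ideal generated by the elements $\delta(g)-1$ with $g\in G_{L_w}$. Since $p$ does not split in $K$, the extension $L_w/\Q_p$ is generalized dihedral, and $[L_w:K_p]$ is odd. Its maximal abelian subextension is thus $K_p$, and $\delta(G_{L_w})=\delta(G_{K_p})$.

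This group lies in $1+\varpi\cO$ and has index at most $2$ in $\delta(G_{\Q_p})$. So it is the pro-$p$ part of $\delta(G_{\Q_p})$, which is topologically generated by $\alpha$ and $(1+p)^{r-1}$. The ideal is therefore $(\alpha-1,p(k-2))$. It equals $\mathfrak a$ because $a_p\equiv\alpha\pmod{p^{k-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-intro}]
Theorem \ref{local-thm} and Proposition \ref{complex-prop} give
\[ Ry_L\subset\Lambda(L)\subset H^1_\str(L,T)=Ry_L, \]
which is (1).

Since $H^2(\mathbf C)$ is torsion-free, \eqref{complex-eq} shows that every torsion element of $\bigoplus_wH^1(L_w,T^-)$ comes from $H^1(L,T)$. By Lemma \ref{BK-lemma} and \eqref{torsion-eq} we obtain
\begin{equation} \label{quotient-eq}
H^1_f(L,T)/\Lambda(L)\simeq\bigoplus_{w\mid p}H^0(L_w,V^-/T^-),
\end{equation}
and (2) follows from Lemma \ref{index-lemma}.

The square of the prime of $K$ above $p$ is generated by a rational integer. So this prime splits completely in $L$ if it is unramified, and then \eqref{quotient-eq} is $(\cO/\mathfrak a)^{|G|}$. As $G$ is a $p$-group, $H^0(L,\bar T)=0$. Hence $H^1_f(L,T)$ is a free $\cO$-module, of rank $|G|$, and (3) follows.
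\end{proof}

\begin{remark}
In case (3) the class $y_L$ is divisible by $\mathfrak a$ in the Selmer group. By Corollary \ref{descent-coro}, it is not divisible by $\varpi$ in $\Lambda(E)$ for any number field $E\supset L$.
\end{remark}

\subsection{Forms of level one}

\begin{proof}[Proof of Corollary \ref{delta-intro}]
The space $S_2(\Gamma_0(11))$ is spanned by the newform of the elliptic curve $\mathsf A:=X_0(11)$, which has $a_{11}=1$. By Hida's theory (\cite{Hida}), the ordinary cuspidal Hecke algebra of tame level $1$ for the weights $k\equiv2\pmod{10}$ is free of rank one over the Iwasawa algebra. This gives the existence and uniqueness of $f_k$. It also shows that $\bar\rho\simeq\mathsf A[11]$ and that $\alpha\equiv1\pmod{11(k-2)}$ in $\Z_{11}$. Hence $\mathfrak a=11(k-2)\Z_{11}$.

We check Assumption \ref{ass} for $K=\Q(\sqrt{-11})$.
\begin{enumerate}
\item This holds because $5\,|\,r-1$ and $K$ is the quadratic subfield of $\Q(\mu_{11})$.
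\item The curve $\mathsf A$ has no rational $11$-isogeny. It has split multiplicative reduction at $11$, with Tate period of valuation $5$.
\item By Tate's uniformization, $\Sel(K,\bar T)$ is the classical $11$-Selmer group of $\mathsf A/K$. It is the sum of the $11$-Selmer groups over $\Q$ of $\mathsf A$ and of its twist by $K$, which has conductor $121$. Both curves have analytic rank $0$ and analytic Shafarevich--Tate order $1$ (\cite{Cremona}). The $p$-part of the Birch and Swinnerton-Dyer formula is known for curves of conductor less than $5000$ and analytic rank at most $1$ with irreducible $p$-torsion (\cite{Miller}). So both Selmer groups vanish.
\item The set $\cS$ consists of $j=0$ and $j=1728$, with $w_x=3$ and $w_x=2$. The two Hecke eigenlines of functions on $\cS$ are spanned by $(1,1)$, which is Eisenstein, and by $(3,-2)$. The second function vanishes nowhere modulo $11$. Since $K$ has class number one, its period is one of its values.
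\end{enumerate}
Theorem \ref{main-intro} with $L=K$ now gives the first assertion.

If $k\equiv2\pmod{20}$ then $\delta$ is trivial modulo $11$ on $G_{\Q_{11}}$. So $\Gal(K/\Q)$ acts trivially on \eqref{quotient-eq}, and hence on $H^1_f(K,T)\simeq\Z_{11}$. Restriction and corestriction then identify $H^1_f(\Q,T)$ with $H^1_f(K,T)$ and $\Lambda(\Q)$ with $\Lambda(K)$.
\end{proof}

\begin{remark}
Let $c_0$ be a product of distinct primes $\ell\equiv-1\pmod{11}$ with $11\nmid a_\ell$; there are infinitely many such primes. The maximal $11$-extension $L$ of $K$ in $K[c_0]$ is admissible. Hence $\Lambda(L)=11\cdot H^1_f(L,T)$ for $f=\Delta$, and these modules have arbitrarily large rank.
\end{remark}

\subsection{Results over $\Q$} \label{every-subsec}

\begin{proposition} \label{family-prop}
Let $\mathsf A/\Q$ be an elliptic curve of conductor $Np$ with split multiplicative reduction at $p\geq5$. Suppose that $\mathsf A[p]$ is irreducible and $L(\mathsf A,1)\neq0$. Let $m\geq1$. If $k>2$ is congruent to $2$ modulo $2(p-1)$ and $p$-adically close enough to $2$, then the newform $f$ of weight $k$ and level $N$ in the Hida family of $\mathsf A$ satisfies
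\[ H^1_f(\Q,V)\neq0,\qquad\Lambda(\Q)\subset p^mH^1_f(\Q,T). \]
\end{proposition}

\begin{proof}
The Hida family is \'etale over weight space at $\mathsf A$ (\cite{Hida}; see also \cite{GS}), so $f$ is well defined and $\cO=\Z_p$ for $k$ close to $2$. The Atkin--Lehner eigenvalue at $N$ is constant along these weights, while that of $\mathsf A$ at $p$ is $-1$. Hence the root number of $f$ is opposite to that of $\mathsf A$ (see \cite[\S 3.4]{NP}), so it is $-1$. By the parity theorem for ordinary forms (\cite[Theorem 12.2.3]{NekSC}), $H^1_f(\Q,V)$ has odd dimension.

The $p^\infty$-Selmer group of $\mathsf A/\Q$ is finite (\cite{Kato}), and for $\ell\,|\,N$ the order of $H^1(\Q_\ell,\mathsf A[p^i])$ is bounded in $i$. So there is a $b$, independent of $i$, such that $p^b$ kills every class in $H^1(\Q,\mathsf A[p^i])$ that is unramified outside $Np$ and lies in the Kummer image at $p$.

Put $i:=m+b$. For $k$ close to $2$, the traces of $T$ and $T_p\mathsf A$ agree modulo $p^i$. Since $\mathsf A[p]$ is absolutely irreducible, $T/p^iT\simeq\mathsf A[p^i]$ (\cite{Carayol}). The action of $I_p$ shows that $T^+/p^iT^+$ corresponds to $\mu_{p^i}$, and the image of $H^1(\Q_p,\mu_{p^i})$ is the Kummer image. By Theorem \ref{local-thm}, $p^b\Lambda(\Q)$ therefore maps to zero in $H^1(\Q,T/p^iT)$. As $H^1(\Q,T)$ is torsion-free and $H^1_f(\Q,T)$ is saturated in it, we conclude that $\Lambda(\Q)\subset p^mH^1_f(\Q,T)$.
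\end{proof}

\begin{proof}[Proof of Theorem \ref{every-intro}]
It suffices to find one curve as in Proposition \ref{family-prop}. The curve $y^2=x(x-1)(x+p)$ has multiplicative reduction at $p$. Its $2$-torsion is rational and $X_0(4p)$ has no non-cuspidal rational point (\cite{Kenku}), so its $p$-torsion is irreducible. Twist it by a fundamental discriminant prime to its conductor. We may prescribe the local behaviour of the twist at the bad primes and at infinity so that the reduction at $p$ is split and the root number is $+1$. By \cite{FH}, one of these twists has non-zero central value.
\end{proof}

\section{An integral Beilinson--Bloch conjecture} \label{question-sec}

The results above suggest the following replacement for the equality $\Lambda(E)=H^1_f(E,T)$.

\begin{question} \label{ques}
Suppose that $f$ is ordinary and $\bar T$ is irreducible. Is $\Lambda(E)=H^1_\str(E,T)$ for every number field $E$?
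\end{question}

Theorem \ref{local-thm} gives one inclusion in general, and Theorem \ref{main-intro} gives equality in cases where $H^1_\str\neq H^1_f$. We end with two comments.

First, in the proof of Proposition \ref{complex-prop} the line $H^1(\bar{\mathbf C})$ comes from $H^0(K_p,\bar T^-)$, and it maps onto the span of ${\bf q}$ in $H^1(K_p,\bar T^+)$. When $\bar\rho$ is the $p$-torsion of an elliptic curve, this line is generated by the Tate period, which is the extra element of the extended Mordell--Weil group of \cite{MTT}. So the weight $2$ object that $\Lambda(K)$ matches modulo $p$ is the extended Mordell--Weil group, and the Heegner cycle corresponds to the Tate period.

Second, the strict and Bloch--Kato Selmer groups agree whenever $H^0(E_w,\bar T^-)=0$ for all $w\,|\,p$. This is so if $p$ is unramified in $E$ and $p-1$ does not divide $r-1$, which covers the fields and primes of \cite[Theorem 1.1 and Question 5.2]{LV}. It is also so for $E=\Q$ when $a_p\not\equiv1\pmod\varpi$, as assumed in \cite{LV2}. Our results do not contradict those statements. They show that the saturation of $\Lambda(E)$, on which the argument of \cite{LV} relies, is not a formal property of Abel--Jacobi maps. Whether it holds in that range remains open.

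\end{document}
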